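\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{TG}{Theorem G1}
\newtheorem*{TA}{Theorem 1}
\newtheorem*{TB}{Theorem 2}
\newtheorem*{TC}{Corollary 3}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ext}{\mathrm{Ext}}
\title{A short classification of the non-completely reducible\\ subgroups of $G_2$ and $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be of type $G_2$ or $F_4$ over an algebraically closed field of characteristic $p>0$. We classify the semisimple subgroups of $G$ that are not $G$-completely reducible, and decide which of them lie in no reductive maximal connected subgroup. Stewart's thesis treats this problem by non-abelian cohomology and computer calculation. The proof here is by hand, and reduces the hardest conjugacy questions to linear algebra with three symmetric $3\times3$ matrices. The theorem for $F_4$ printed in the thesis needs several corrections, and we prove it in corrected form.
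\end{abstract}

\section{Introduction and results}

Let $G$ be a simple algebraic group over an algebraically closed field $K$ of characteristic $p>0$. Subgroups are closed, and semisimple groups are connected. For exceptional $G$ the maximal connected subgroups are known \cite{LS04}. Descending through the reductive ones does not reach every semisimple subgroup, because such a subgroup can lie in a parabolic subgroup but in none of its Levi factors. Following Serre \cite{Ser05}, we call a subgroup \emph{$G$-completely reducible} ($G$-cr) if this never happens to it, and \emph{$G$-irreducible} if it lies in no proper parabolic subgroup.

Liebeck and Seitz \cite{LS96} showed that semisimple subgroups of exceptional groups are $G$-cr unless $p$ is small. Stewart treated the small primes for $G_2$ and $F_4$ in his thesis \cite{Ste10}; see also \cite{Ste09,Ste13a}. Litterick and Thomas developed his method for the other exceptional groups \cite{LT18,LT23} and repaired omissions among the $G$-cr subgroups of $F_4$ \cite{LT19}. Our aim is a short proof of the main classification in \cite{Ste10}.

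We denote an irreducible module by its highest weight, Weyl and tilting modules by $W(\lambda)$ and $T(\lambda)$, and Frobenius twists by $V^{[r]}$. A uniserial module is written $V_1/\cdots/V_n$, head first. A tilde marks a subsystem of short roots.

For $G_2$ with $p=2$, let $Z_1=\{(x,x)\}\le A_1\tilde A_1$, and let $Z_2$ be the subgroup $A_1\le A_2$ acting as $W(2)$.

\begin{TG}
The group $G_2$ has non-$G$-cr semisimple subgroups only when $p=2$. They then form two classes, represented by $Z_1$ and $Z_2$.
\end{TG}

Now let $G=F_4$, with roots $\pm\e_i\pm\e_j$, $\pm\e_i$ and $\frac12(\pm\pm\pm\pm)$. For $p=2$ let $\tau$ be an exceptional isogeny of $G$.

A \emph{diagonal} of $SL_2^n$ is the image $D$ of a map $SL_2^m\to SL_2^n$ whose coordinates are projections composed with Frobenius powers. The coordinates give two-dimensional $D$-modules $U_1,\dots,U_n$. The simple diagonals have $U_i=1^{[r_i]}$ with $\min r_i=0$. The diagonals of a subgroup $A_1^n\le G$ are the images of the groups $D$.

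For $p=2$ we need two families of such subgroups. We specify each factor $SL_2$ by its cocharacter and its positive root group; existence is proved below. For $k=(k_2:k_3:k_4)\in\PP^2$, the group $Y_k$ has three factors, with cocharacters $\e_i^\vee$ and root groups
\[x_{\e_i}(t)\,x_{\e_1+\e_i}(k_it)\qquad(i=2,3,4).\]
For $k=(k_3:k_4)\in\PP^1$ we omit the first factor.

Next put $\alpha=\e_1-\e_2$ and $\beta=\e_3$. The group $H_k$ has two factors, with cocharacters $2\alpha^\vee$, $2\beta^\vee$ and root groups
\begin{equation}\label{gens}
\begin{aligned}
u_1(t)&=x_\alpha(t^2)\,x_{\gamma_0}(k_0t)\,x_{\gamma_2}(k_2t)\,x_{\gamma_4}(k_4t),\\
u_2(t)&=x_\beta(t^2)\,x_{\gamma_{-1}}(k_{-1}t)\,x_{\gamma_1}(k_1t)\,x_{\gamma_3}(k_3t^2).
\end{aligned}
\end{equation}
The roots are listed below. To \emph{rescale} $k$ is to multiply its entries by the last row, with $\lambda,\mu\in K^\times$.
\[
\begin{array}{c|cccccc}
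i&-1&0&1&2&3&4\\\hline
\gamma_i&\frac12({+}{+}{+}{-})&\e_1&\frac12({+}{+}{+}{+})&\e_1+\e_4&\e_3+\e_4&\e_4-\e_2\\
&\lambda\mu^{-1}&\lambda&\lambda\mu&\lambda\mu^2&\mu^2&\lambda^{-1}\mu^2
\end{array}
\]
The vector $k$ must have one of three types:
\[
\begin{array}{rlll}
\text{I:}&k_{-1}=k_4=0,&k\ne0;\\
\text{II:}&k_{-1}=k_2=0,&k_4\ne0,&(k_0,k_1)\ne(0,0);\\
\text{III:}&k_1=k_4=0,&k_{-1}\ne0,&(k_2,k_3)\ne(0,0).
\end{array}
\]

\begin{TA}
Let $G=F_4$. Non-$G$-cr simple subgroups exist only for $p=2,3$.

{\rm(A)} Those of rank at least two form the following eight classes.
\begin{center}\upshape
\begin{tabular}{c|l}
$p=3$&$A_2\le B_4$ acting as $10\otimes01$;\quad $A_2\le A_2\tilde A_2$ by $(10,10)$\\\hline
$p=2$&$B_3\le D_4$;\quad $B_3\le\tilde D_4$\\
&$B_2\le D_3$;\quad $B_2\le\tilde D_3$;\quad $B_2\le B_2B_2$ by $(10,10)$;\quad $B_2^*$
\end{tabular}
\end{center}
We label $A_2\tilde A_2$ so that $(10,01)$ occurs in the $26$-dimensional module. The group $B_2^*$ has simple coroots $\e_4^\vee$, $2(\e_3-\e_4)^\vee$ and simple root groups $x_{\e_4}(t)x_{\e_1+\e_4}(t)$, $x_{\e_3-\e_4}(t^2)x_{\gamma_{-1}}(t)$.

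{\rm(B)} Those of type $A_1$ are, up to conjugacy, exactly the simple groups in the following lists.

For $p=3$:
\begin{enumerate}
\item $A_1\le B_3$ acting as $T(4)+0$;
\item $A_1\le C_3$ acting as $T(3)$;
\item the diagonals of $A_1^2\le B_4$ acting as $(T(4),0)+(0,2)$;
\item the diagonals of $A_1^2\le A_1C_3$, the second factor acting as $T(3)$;
\item the groups $\Omega_c$ of type $A_1$ defined in \S\ref{p3}, for $c\in K^\times/\{\pm1\}$.
\end{enumerate}
For $p=2$:
\begin{enumerate}
\item $A_1\le A_2$ acting as $W(2)$;
\item $\{(x,x)\}\le\tilde A_1^2\le B_2$;
\item $A_1\le A_3$ acting as $T(2)$;
\item $\{(x,x,x,x)\}\le A_1^4$;
\item the diagonals, with $U_1\ne U_2$, of $Y_k$ $(k\in\PP^1)$ and of $\{(x,x,y,y)\}\le A_1^4$;
\item the diagonals, with $U_1,U_2,U_3$ distinct, of $Y_k$ $(k\in\PP^2)$ and of $\{(x,y,z,z)\}\le A_1^4$;
\item the images under $\tau$ of the groups in {\rm(i)--(vi)};
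\item the diagonals of $H_k$, where $k_3=0$ if $U_1=U_2$, and $k_0=0$ if $U_1=U_2^{[1]}$.
\end{enumerate}
The only conjugacies within these lists occur for $p=2$. In {\rm(v)}, {\rm(vi)} and their images one may permute the coordinates of $D$ and $k$ simultaneously, or exchange $x$ and $y$. In {\rm(viii)} one may rescale $k$.
\end{TA}

The same proof covers the non-simple groups.

\begin{TB}
Up to conjugacy, the non-simple non-$G$-cr semisimple subgroups of $F_4$ are the non-simple groups in the lists of Theorem 1(B), with the same conjugacies, together with the following distinct classes for $p=2$ and their images under $\tau$:
\begin{enumerate}
\item $A_2A_1\le A_2\tilde A_2$, the second factor acting as $W(2)$;
\item for each $(a:b)\in\PP^1$, the group $A_1B_2\le B_4$ generated by $Y_{(a:b:b)}$ and $x_{\pm(\e_3-\e_4)}(K)$.
\end{enumerate}
\end{TB}

\begin{TC}
A group in item {\rm(viii)} lies in a subgroup $B_4$ if and only if
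\[k_{-1}=k_1=0,\quad\text{or}\quad(\text{type III and }k_2=k_0k_3),\quad\text{or}\quad\bigl(U_1=U_2\text{ and }(k_0\ne0\text{ or type III})\bigr).\]
It lies in a subgroup $C_4$ if and only if
\[k_2=k_4=0,\quad\text{or}\quad(\text{type II and }k_1^2=k_0^2k_3),\quad\text{or}\quad\bigl(U_1=U_2^{[1]}\text{ and }(k_3\ne0\text{ or type II})\bigr).\]
If it lies in neither, then it lies in a subgroup $A_2\tilde A_2$ if and only if it has type II or III with $k_0=k_3=0$. The remaining groups in {\rm(viii)}, the groups $\Omega_c$ and the group $B_2^*$ represent precisely the non-$G$-cr semisimple subgroups in no reductive maximal connected subgroup of $F_4$.
\end{TC}

\textbf{Comparison with the thesis.} Theorem 1 of \cite{Ste10} is not correct as printed. The statement above differs from it as follows.
\begin{itemize}
\item The two subgroups $G_2$ listed there are $G$-cr. This is known; see \cite[Example 2.40]{LST} and \cite{LT23}.
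\item The class $B_2^*$ is missing there. It lies in no proper subsystem subgroup.
\item For $p=3$, the group $A_1\le A_2\tilde A_2$ acting as $(2,2)$ is listed there separately. It is conjugate to the untwisted diagonal in our item (iv).
\item For $p=2$, the last three items there are replaced by our (v), (vi), their images and (viii), which Corollary 3 sorts by overgroup. The parameter conditions also change. For instance, the diagonals of $\{(x,y,z,z)\}$ with $U_1\neq U_2=U_3$ are $G$-cr.
\end{itemize}
These comparisons refer to \cite{Ste10} only. Ganeshalingam has announced a thesis completing the classification for $F_4$ \cite{Gan}. We have not seen it, and claim no priority for the corrections. We do not treat the $G$-irreducible subgroups or the tables of module restrictions in \cite{Ste10}.

\section{Overview}

We begin as in \cite{LS96,Ste10}, by projecting a subgroup to a Levi factor of a minimal parabolic subgroup containing it and filtering the unipotent radical. We also take from \cite{Ste10} the ideas of restricting cocycles to a Borel subgroup, making them trivial on a torus, and cancelling coordinates with the centraliser of the derived Levi subgroup. Generators of the shape \eqref{gens} occur there too. The general lemmas are proved afresh in \S3.

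The savings come from three observations.

First, two homomorphisms that agree on a maximal torus can be conjugate only under the centraliser of its image. For $p=2$ we read off coordinates on which this centraliser acts linearly. This treats all parabolic subgroups with a given Levi factor at once, and replaces the calculation of restrictions of the $26$-dimensional module.

Second, the root groups that we write down for $A_1$ in characteristic $2$ are products of commuting root elements. There are therefore no relations to verify.

Third, the obstructions are elementary. For $p=3$ they all say that there is no uniserial module $1^{[1]}/1/1^{[1]}$. For $p=2$ they come from one commutator calculation.

Section 4 proves Theorem G1 by a lemma that is reused for $F_4$. Section 5 proves the remaining results.

\section{General theory}

\subsection{Notation}

Let $P=LQ$ be a parabolic subgroup, $\pi:P\to L$ the projection, $T\le L$ a maximal torus and $S=Z(L)^\circ$. The root groups of $Q$ with a given $S$-weight form a \emph{layer}. Ordering the weights by a generic cocharacter of $S$ defining $P$ gives a central series $Q=Q_1>Q_2>\cdots$ whose quotients are the layers. These are $L$-modules, linear in the root coordinates \cite{ABS90}.

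We use three general facts, from \cite[Propositions 3.2, 3.3]{Ser05} and \cite[Proposition 3.12]{BMR05}.
\begin{itemize}
\item A subgroup of $L$ is $G$-cr if and only if it is $L$-cr.
\item If $P$ is minimal over $H$, then $\bar H=\pi(H)$ is $L$-irreducible, and $\pi|_H$ is independent of $(P,L)$ up to $G$-conjugacy.
\item A $G$-cr subgroup has reductive centraliser.
\end{itemize}
Irreducibility makes $S$ a maximal torus of $C_G(\bar H)$. So $H$ determines the pair $(L,\bar H)$ up to conjugacy, and different pairs can be treated separately.

Let $H$ be semisimple, and choose an isogeny $\f_0:X\to\bar H$ with $X$ simply connected. A \emph{lift} is a homomorphism $\f:X\to P$ with $\pi\f=\f_0$. The map $H\to\bar H$ is a bijective isogeny, so its kernel lies in a Frobenius kernel. Hence $H$ is the image of a lift once $\f_0$ is composed with a large Frobenius power. We write formulae for the smallest twist needed. Further twisting replaces $t$ by a power of $t$ and changes none of the groups $H^0$, $H^1$ used below.

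A lift is \emph{trivial} if it is $Q$-conjugate to $\f_0$; equivalently, its image is $G$-cr. By the second fact, two lifts have conjugate images exactly when they are conjugate up to an automorphism of $X$ induced by $N_G(\bar H)$. Outer automorphisms will matter only for the groups $Y_k$.

Fix a maximal torus and Borel subgroup $T_X\le B_X$ of $X$, with $\f_0(T_X)\le T$.

\subsection{Non-abelian cohomology}

Two lifts that agree modulo $Q_i$ differ modulo $Q_{i+1}$ by a cocycle $X\to Q_i/Q_{i+1}$. Conjugation by $Q_i$ changes this cocycle by an arbitrary coboundary. In this subsection $R\le Q$ denotes a subgroup which is the product of some of the layers. Both lemmas remain true with $Q$ replaced by such a subgroup.

\begin{lemma}\label{layers}
\begin{enumerate}
\item Let $\mathcal F$ be a non-empty set of lifts. Suppose that for every $\psi\in\mathcal F$ and every $i$, each class in $H^1(X,Q_i/Q_{i+1})$ is the difference between $\psi$ and some member of $\mathcal F$. Then every lift is $Q$-conjugate to a member of $\mathcal F$.
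\item If $R$ contains every layer with $H^1\ne0$, then every lift is $Q$-conjugate into $LR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Induct on $i$. If $\f\equiv\psi$ modulo $Q_i$, choose $\psi'\in\mathcal F$ differing from $\psi$ by the same class as $\f$ does. Then a conjugate of $\f$ agrees with $\psi'$ modulo $Q_{i+1}$. For (ii), suppose that $\f(X)\le LRQ_i$ and that layer $i$ is not in $R$. Modulo $Q_{i+1}$, that layer is a direct factor of $RQ_i$. The corresponding component of $\f$ is a coboundary, which we remove.
\end{proof}

The next lemma is essentially Stewart's \cite{Ste10,Ste13b}; see also \cite{LM}.

\begin{lemma}\label{borel}
Every lift of $\f_0|_{B_X}$ extends to a lift of $\f_0$. A homomorphism from $X$ to an affine group is determined by its restriction to $B_X$. If it maps $B_X$ into a reductive subgroup $M\le G$, then it maps $X$ into $M$.
\end{lemma}
\begin{proof}
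For every $X$-module $V$, restriction $H^n(X,V)\to H^n(B_X,V)$ is bijective \cite[2.1]{CPSK}. Suppose the extension has been found modulo $Q_i$. The obstruction to lifting it modulo $Q_{i+1}$ lies in $H^2(X,Q_i/Q_{i+1})$ and vanishes on $B_X$, so it vanishes. The resulting homomorphism differs on $B_X$ from the given one by a cocycle. This cocycle extends to $X$, and we correct by it.

The other assertions hold because a morphism from $X/B_X$ to an affine variety is constant, and $G/M$ is affine \cite{Ric77}.
\end{proof}

\subsection{Abelian cohomology results}\label{abelian}

Modules with a good filtration have no higher cohomology, and $H^1(X,\lambda)\cong\mathrm{Hom}(\mathrm{rad}\,W(\lambda),K)$. For simple $X$, twisting a module does not change $H^1$ unless $p=2$, $X=Sp_{2n}$ $(n\ge1)$ and the natural module is a submodule. A non-trivial twist of that natural module has $H^1=K$. See \cite[II.2.14, II.4.13, II.12.2]{Jan03}. In particular $H^1=K$ for all twists of the $A_2$-module $11$ when $p=3$, and of the modules $10$, $100$, $10$ for $B_2$, $B_3$, $G_2$ when $p=2$.

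For $SL_2$, Cline \cite{Cli79} shows that $\Ext^1(\lambda,\mu)$ is $K$ if the $p$-adic digits satisfy $\lambda_j+\mu_j=p-2$ and $\lambda_{j+1}-\mu_{j+1}=\pm1$ for some $j$ and agree elsewhere, and that it is zero otherwise. Together with the K\"unneth formula, this gives the following for two-dimensional irreducible $X$-modules $U,U',U''$.
\begin{itemize}
\item If $p$ is odd, then $H^1(S^2U\otimes S^2U')=0$. Also $H^1(U\otimes U')=0$, except that it is $K$ when $p=3$ and $U,U'$ are \emph{adjacent}, meaning that one is the first twist of the other.
\item If $p=2$, then $H^1(U^{[1]})=K$ and $H^1(U\otimes U')=0$. Also $H^1(U\otimes U'\otimes U'')=0$ when the three modules are distinct.
\end{itemize}
For $p=3$ we have $T(3)=1\otimes2=1/1^{[1]}/1$ and $T(4)=0/(1\otimes1^{[1]})/0$. On the other hand,
\begin{equation}\label{nouni}
\text{there is no uniserial module }U^{[1]}/U/U^{[1]}.
\end{equation}
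Such a module would be generated by a highest weight vector, yet have a two-dimensional highest weight space.

\subsection{Conjugacy results}

Call a homomorphism $X\to G$ \emph{normalised} if it agrees with $\f_0$ on $T_X$. Every lift is $Q$-conjugate to a normalised one, by conjugacy of maximal tori in $\f_0(T_X)Q$. An element conjugating one normalised homomorphism to another lies in
\[G_0=C_G(\f_0(T_X)).\]
For normalised $\f$ and a root $a$ of $X$, equivariance under $T_X$ gives
\[\f(x_a(t))=\prod x_\gamma(c_\gamma t^{d_\gamma}).\]
The product is over the roots $\gamma$ whose weight on $T_X$ is $d_\gamma a$ with $d_\gamma$ a positive integer. We say that $\gamma$ \emph{occurs} if $c_\gamma\ne0$. We identify rational characters and cocharacters of $T$ by an invariant inner product.

\begin{lemma}\label{span}
Let $\f$ be normalised.
\begin{enumerate}
\item The cocharacters of $\f(T_X)$ lie in the span of the roots occurring in the images of the simple root groups.
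\item If $\f(X)$ lies in a connected subgroup $M$ of maximal rank, then a $G_0$-conjugate of $M$ contains $T$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cocharacter $\mu$ orthogonal to those roots centralises $\f(B_X)$, hence $\f(X)$. For a coroot $\nu$ of $X$, the pairs $(\mu,\f\nu)$ and $(\mu,-\f\nu)$ are then conjugate in $G$, hence under the Weyl group. So $\mu$ is orthogonal to $\f\nu$. For (ii), a maximal torus of $M$ containing $\f(T_X)$ is a maximal torus of $G_0$.
\end{proof}

\begin{lemma}\label{maxpar}
If $P$ is maximal, then it is the only proper parabolic subgroup containing the image of a given non-trivial lift. Hence any element conjugating one non-trivial lift to another lies in $C_L(\bar H)Q$.
\end{lemma}
\begin{proof}
Let $P'$ be another, and choose $T\le P\cap P'$ and $L\ge T$. The image of $P\cap P'$ in $L$ is the parabolic subgroup $L\cap P'$, so irreducibility gives $L\le P'$. Thus $P'$ is opposite to $P$, and the lift has image in $L$, a contradiction.
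\end{proof}

\section{Subgroups of $G_2$}

\subsection{Preliminaries}

In this subsection $p=2$ and $G$ is $G_2$ or $F_4$. Let $L$ have roots $\pm\alpha$ with $\alpha$ long, and let $\f_0$ have cocharacter $2\alpha^\vee$. Then $G_0=CT$, where $C$ is the subsystem subgroup orthogonal to $\alpha$. Let $E$ be the $C$-module spanned by the root vectors $e_\gamma$ with $\langle\gamma,\alpha^\vee\rangle=1$. A normalised homomorphism has root group
\[x_\alpha(zt^2)\prod x_\gamma(k_\gamma t),\qquad\text{and we put}\quad k(\f)=\sum k_\gamma e_\gamma\in E.\]
Call a vector \emph{free} if some $C$-conjugate of it has support linearly independent modulo $\alpha$.

\begin{lemma}\label{long}
The map $\f\mapsto k(\f)$ induces a bijection from the conjugacy classes of normalised homomorphisms with $k(\f)$ free to the $CT$-orbits of free vectors. Each such class contains a lift to a parabolic subgroup with Levi factor $L$, and this lift is trivial only if $k(\f)=0$.
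\end{lemma}
\begin{proof}
The map is $CT$-equivariant, being the derivative at $t=0$. Suppose the support of $k$ is independent modulo $\alpha$. Then $z\ne0$ by Lemma \ref{span}(i), and $T$ moves $z$ and all non-zero $k_\gamma$ to $1$. So the orbit determines the class. The support also lies in some $Q$. No two of its roots sum to $\alpha$, so the root groups involved commute, and Lemma \ref{borel} provides the lift.
\end{proof}

\subsection{Proof of Theorem G1}

For the short Levi subgroup the non-trivial layer has weights $\pm1,\pm3$. For the long one the non-trivial layers have weights $\pm1$. If $p$ is odd, the centre of $SL_2$ acts on these layers as $-1$, so $H^1=0$. If $p=2$, the four-dimensional layer is $1\otimes1^{[1]}$, and again $H^1=0$.

So let $p=2$ and let $L'$ be long. Here $C=SL_2$ and $E$ is the space of binary cubics. A vector supported in $Q$ is divisible by $x^2$ or $y^2$. The non-zero ones therefore lie in the two free orbits of $x^3$ and $x^2y$. The groups $Z_2$ and $Z_1$ have cocharacter $2\alpha^\vee$ and vectors $x^3$ and $x^3+xy^2=x(x+y)^2$. Lemma \ref{long} completes the proof.\qed

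\section{Subgroups of $F_4$}

\subsection{Preliminaries}

From now on $G=F_4$. Three subgroups $B_4$ contain $T$. Each contains all long roots and eight short roots: the $\pm\e_i$, or the $\frac12(\pm\pm\pm\pm)$ with a given parity of minus signs. Unless we say otherwise, $B_4$ means the first.

For $p=2$, root groups commute when their roots have non-negative inner product. For non-opposite roots $\gamma,\delta$ with negative inner product, $[x_\gamma(s),x_\delta(t)]$ is $x_{\gamma+\delta}(st)$ if the lengths are equal, and $x_{\gamma+\delta}(st)x_{\gamma+2\delta}(st^2)$ if $\delta$ is shorter. The bijection $\tau$ exchanges long and short roots and preserves complete reducibility.

By \cite{LS04}, the reductive maximal connected subgroups of $F_4$ are $B_4$, $C_4$, $A_2\tilde A_2$ for $p=2$, and $B_4$, $A_1C_3$, $A_2\tilde A_2$, $A_1G_2$ for $p=3$. Those of $G_2$ for $p=3$ are $A_1\tilde A_1$, $A_2$, $\tilde A_2$. For $p=3$ the irreducible $F_4$-module $V_{25}$ restricts to $B_4$ as $V_9+V_{16}$, and to $A_2\tilde A_2$ as $(10,01)+(01,10)+(00,11)$.

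\subsection{$L$-irreducible subgroups of $L'$}

The projection of $\bar H$ to a factor $SL_2$ of $L'$ is onto. Its projection to a factor $SL_3$ is onto or, for odd $p$, is $SO_3$.

For $B_n$ or $C_n$ let $V$ be the natural module, taken modulo its radical. A subgroup is irreducible exactly when $V$ is an orthogonal sum of distinct irreducible modules. Indeed, an irreducible submodule is non-degenerate or totally isotropic, and the sum of two isomorphic non-degenerate ones contains an isotropic copy. The irreducible modules of dimension at most $7$ \cite{Lub01} now give the following list, in which $\Sigma$ is the spin module. The summands in parentheses are absent for $p=2$.

\begin{center}\small
\begin{tabular}{c|l|l|l}
$L'$&$\bar H$&$V$&$\Sigma$\\\hline
$B_2$&$B_2$&$10$&$01$\\
&$A_1$ $(p\ge5)$&$4$&$3$\\
&diagonal of $A_1^2$, $U_1\ne U_2$&$U_1\otimes U_2\ (+0)$&$U_1+U_2$\\
&diagonal of $\tilde A_1^2$, $U_1\ne U_2$ $(p=2)$&$U_1^{[1]}+U_2^{[1]}$&$U_1\otimes U_2$\\\hline
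$B_3$&$B_3$&$100$&$001$\\
&$A_3$&$010\ (+0)$&$100+001$\\
&$G_2$&$10$&$T(10)\ (+0)$\\
&$A_2$ $(p=3)$&$11$&$11+0$\\
&$A_1$ $(p\ge7)$&$6$&$6+0$\\
&$\tilde A_1B_2$ $(p=2)$&$(2,00)+(0,10)$&$(1,01)$\\
&diagonal of $A_1^2\tilde A_1$, $U_i$ not all equal $(p>2)$&$U_1\otimes U_2+S^2U_3$&$(U_1+U_2)\otimes U_3$\\
&diagonal of $A_1^2\tilde A_1$, $U_1\ne U_2$ $(p=2)$&$U_1\otimes U_2+U_3^{[1]}$&$(U_1+U_2)\otimes U_3$\\
&diagonal of $\tilde A_1^3$, $U_i$ distinct $(p=2)$&$U_1^{[1]}+U_2^{[1]}+U_3^{[1]}$&$U_1\otimes U_2\otimes U_3$
\end{tabular}
\end{center}
The module $V$ determines $\bar H$ up to $L$-conjugacy. For $L'=B_2$, $B_3$ or $A_1\tilde A_1$, the normaliser of $L$ induces only inner automorphisms of $L'$, so it fuses no further classes.

\subsection{Cohomology of unipotent radicals}

For $L'=B_3$ we take $P$ defined by $\e_1>0$. Its layers are $Q/Q_2=\Sigma$ and the seven-dimensional module $Q_2$, and $LQ_2$ is a parabolic subgroup of $B_4$.

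For $L'=B_2$ we take $P$ defined by $\e_1>\e_2>0$. The layers of weights $\e_1$ and $\e_2$ are five-dimensional, those of weights $\frac12(\e_1\pm\e_2)$ are $\Sigma$, and the others are trivial.

The layers of dimension $5$ and $7$ are $V$ for odd $p$. For $p=2$ they have a trivial submodule with quotient $V$. In either case their $H^1$ is $H^1(V)$.

For the other Levi subgroups, the non-trivial layers have the following dimensions.
\[
\begin{array}{lll}
C_3:\ 14;&A_2\tilde A_1:\ 3\cdot1,\ 3\cdot2,\ 3\cdot3,\ 1\cdot2;&\tilde A_2A_1:\ 6\cdot1,\ 6\cdot2,\ 1\cdot2;\\
A_2:\ 3;\quad\tilde A_2:\ 6;&A_1\tilde A_1:\ 2\cdot1,\ 2\cdot2,\ 2\cdot3,\ 1\cdot2,\ 1\cdot3;&A_1:\ 2;\quad\tilde A_1:\ 2,\ 3.
\end{array}
\]
A factor of type $A$ contributes the weights of the trivial module, a natural module or its symmetric square.

\begin{lemma}\label{reduce}
Suppose that $\f_0$ has a non-trivial lift.
\begin{enumerate}
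\item If $p$ is odd, then $p=3$. Moreover $\bar H$ is $A_2\le B_3$, or a diagonal of $A_1^2\tilde A_1\le B_3$, of $A_1^2\le B_2$ or of $L'=A_1\tilde A_1$.
\item If $p=2$ and $L'$ has a factor $SL_3$, then the image of the lift is conjugate to the group in Theorem 2(i) or to its image under $\tau$. Both of these groups are non-$G$-cr.
\end{enumerate}
\end{lemma}
\begin{proof}
Some layer has $H^1\ne0$. Let $p$ be odd. If $L'=C_3$, the central element $2\rho^\vee(-1)$ of $X$ acts as $-1$ on every symplectic irreducible module \cite[Lemma 79]{St68}. It therefore acts as $-1$ on $V$ and on the $14$-dimensional layer, so $H^1=0$.

Suppose $L'$ has only factors of type $A$. If $X$ has a factor $SL_3$, then $\bar H=L'$, each layer is a twisted irreducible Weyl module, and $H^1=0$. Otherwise $X$ is a product of groups $SL_2$. Apart from the layer $2\cdot2$ of $A_1\tilde A_1$, each layer is then negated by $(-1,\dots,-1)$ or is a summand of some $S^2U\otimes S^2U'$. In the table, the layers for the non-diagonal entries other than $A_2$ are sums of twisted irreducible Weyl modules. Now (i) follows from \S\ref{abelian}.

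In (ii), $\bar H=L'$. If $SL_3$ acts non-trivially on a layer, all its composition factors there have dimension $3$, and $H^0=H^1=0$. This leaves the layer $1\cdot2$, with $H^1=K$, on which $S$ acts by scalars. That layer is the unipotent radical of a parabolic subgroup of the other factor of $A_2\tilde A_2$, so the named group realises its non-zero classes. This lift is non-trivial because no layer has fixed points. Apply Lemma \ref{layers}.
\end{proof}

\begin{lemma}\label{b3p2}
Let $p=2$ and $L'=B_3$. If $\Sigma^X\ne0$, every lift is trivial. Otherwise the classes of non-trivial lifts correspond to the points of $\PP(H^1(X,V))$, and are represented in $B_4$.
\end{lemma}
\begin{proof}
The table gives $H^1(\Sigma)=0$ in all cases. So the $Q$-classes of lifts form the cokernel of the connecting map $\Sigma^X\to H^1(Q_2)=H^1(V)$.

If $\Sigma^X\ne0$, then $\bar H$ is $G_2$ or a diagonal of $A_1^2\tilde A_1$ with $U_3\in\{U_1,U_2\}$. In these cases $H^1(V)=K$. The group $C_G(\bar H)$ is reductive of rank one, so $\dim C_Q(\bar H)\le1$. Since $C_Q(\bar H)$ contains $x_{\e_1}(K)\le Q_2$, its image in $\Sigma$ is finite. That image is the kernel of the connecting map, which is therefore onto.

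If $\Sigma^X=0$, apply Lemma \ref{maxpar}. The centraliser of $\bar H$ in $Sp(V)$ is trivial by Schur's lemma, as $p=2$. So $C_L(\bar H)=S$, which acts by scalars.
\end{proof}

For $p=3$ and $L'=B_3$ we may identify $Q$ equivariantly with $\Sigma\times V$, with product
\[(v,w)(v',w')=(v+v',\,w+w'+\tfrac12[v,v']).\]
The bracket is non-zero, so it is onto and has no radical. The torus $S\cong K^\times$ acts on $\Sigma$ and $V$ by $s$ and $s^2$. Each lift has a class $\xi\in H^1(\Sigma)$.

\begin{lemma}\label{b3p3}
Let $p=3$ and $L'=B_3$.
\begin{enumerate}
\item A class $\xi$ comes from a lift if and only if the cup product $[\xi,\xi]\in H^2(V)$ vanishes. The $Q$-classes of such lifts then form a torsor under $H^1(V)/[\Sigma^X,\xi]$.
\item If $\Sigma$ is semisimple and $V_{25}$ has two uniserial summands of length $3$ and dimension at least $5$, then $\xi\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
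Fix a cocycle representing $\xi$. The cocycle condition in $Q$ prescribes the coboundary of the second coordinate to be $-\frac12[\xi,\xi]$. An element $(q,w)$ preserves the first coordinate exactly when $q\in\Sigma^X$. It then changes the second by $[q,\xi]$ and a coboundary. This proves (i).

If $\xi=0$, the lift is conjugate into $LQ_2\le B_4$. Then $V_{16}$ is an extension of $\Sigma$ by $\Sigma$, so has Loewy length at most $2$. By Krull--Schmidt both summands would occur in $V_9$, which is too small.
\end{proof}

\subsection{Subgroups of parabolics: proof of Theorems 1 and 2}

\subsubsection{Subgroups with a factor of rank at least two}\label{rank2}

Besides the groups in Lemma \ref{reduce}(ii), there are three cases up to $\tau$.

\textbf{The case $p=3$, $\bar H=A_2\le B_3$.} Here $H^1(\Sigma)=H^1(V)=K$. For $0\ne q\in\Sigma^X$ the map $[q,-]$ is non-zero, so it maps the summand $11$ of $\Sigma$ isomorphically to $V$. By Lemmas \ref{b3p3} and \ref{maxpar}, there is one non-trivial class with $\xi=0$ and at most one other, with $\xi\ne0$. The first is $A_2\le B_4$ acting as $10\otimes01=0/11/0$.

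The diagonal $A_2\le A_2\tilde A_2$ acts on $V_{25}$ as $(0/11/0)^2+11$. It fixes a non-zero vector, whose stabiliser has dimension at least $27$. So it lies in a parabolic subgroup or in a $B_4$. In the latter case $V_9$ has factors $11,0,0$, and it again lies in a parabolic subgroup. It has no three-dimensional factors on $V_{25}$, so $L'=B_3$. By Lemma \ref{b3p3}(ii) it represents the second class.

\textbf{The case $p=2$, $L'=B_3$.} Lemma \ref{b3p2} gives no class for $A_3$ or $G_2$, one class for $B_3$, and a projective line of classes for $\tilde A_1B_2$. The stabiliser $B_3\le D_4$ of a non-singular vector acts on the eight-dimensional module of $B_4$ as $0/100/0$. So it is the non-trivial lift for $B_3$.

A normalised cocycle $\tilde A_1B_2\to Q_2$ is trivial on long root groups, by weights. It is therefore determined by its coefficients on $\e_1+\e_2$ and $\e_1+\e_4$. As $H^1=K^2$, these coefficients are arbitrary. This gives Theorem 2(ii).

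\textbf{The case $p=2$, $\bar H=L'=B_2$.} Take $\f_0$ with simple root groups $x_{\e_4}(t)$ and $x_{\e_3-\e_4}(t^2)$. Then $G_0=CT$, where $C\cong Sp_4$ has its roots in $\langle\e_1,\e_2\rangle$. A normalised homomorphism has simple root groups
\[x_{\e_4}(at)\prod_{\eta=\pm\e_1,\pm\e_2}x_{\eta+\e_4}(v_\eta t),\qquad
x_{\e_3-\e_4}(bt^2)\prod x_{\frac12(\pm\pm+-)}(v'_{\pm\pm}t).\]
The vectors $v=\sum v_\eta e_\eta$ and $v'=\sum v'_{\pm\pm}e_{\pm\pm}$ transform under $C$ as its two four-dimensional fundamental modules. Their projective spaces are the varieties of Lagrangian planes and of lines in the symplectic space. So there are five orbits of pairs $(v,v')$: three in which a vector vanishes, the incident pairs, and the non-incident pairs.

In each orbit we may take the non-zero vectors to be weight vectors, at an angle of $45^\circ$ if incident and $135^\circ$ if not. Then $a,b\ne0$ by Lemma \ref{span}(i), and $T$ moves all non-zero coefficients to $1$. Thus each orbit gives at most one class. The zero orbit gives $\f_0$, and we now realise the other four.

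The group $B_2\le D_3\le B_3$ acts on the six-dimensional module as $0/10/0$. It is therefore given by a non-zero cocycle in the layer of weight $\e_1$, and has $(v,v')=(e_{\e_1},0)$. Its image $B_2\le\tilde D_3$ under $\tau$ has $(0,e_{++})$, with a cocycle in the layers of weights $\frac12(\e_1+\e_2)$ and $\e_1+\e_2$. These layers commute with the layer of weight $\e_1$. So the product of the two cocycles is a cocycle. It gives the incident pair, and its image is $B_2^*$.

The diagonal subgroup of $B_2B_2$ has simple root groups
\[x_{\e_4+\e_1}(t)x_{\e_4-\e_1}(t),\qquad x_{\frac12(--+-)}(t)x_{\frac12(+++-)}(t).\]
It is normalised, and $x_{\e_1}(1)$ carries its pair to $(e_{-\e_1},\,e_{++}+e_{+-}+e_{--})$. The plane belonging to $e_{-\e_1}$ is $\langle e_{-+},e_{--}\rangle$, so this pair is non-incident. Its weight-vector form has weights in an open half-plane, so it is a lift. This completes the proof of Theorem 1(A).

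\subsubsection{Products of groups $A_1$, $p=3$}\label{p3}

\textbf{The case $L'=B_2$.} Here $U_1,U_2$ must be adjacent, and only the layers of weights $\e_1,\e_2$ have $H^1\ne0$. Each has $H^1=K$. The group in (i) is a non-trivial lift $\psi$ with a cocycle in the first of these layers. The group $GL_2=\langle S,x_{\pm(\e_1-\e_2)}(K)\rangle$ centralises $L'$ and is transitive on the non-zero pairs of classes in the two layers. Lemma \ref{layers}(i), applied to $\f_0$ and the $GL_2$-conjugates of $\psi$, shows that there is just one class.

\textbf{The case $L'=A_1\tilde A_1$.} Only the layer $U_1\otimes U_2$ can have $H^1\ne0$. By Lemma \ref{layers}(ii) we may work in the subsystem subgroup $C_3$ containing $L'$ and that layer. A non-zero class makes the natural module of $C_3$ uniserial, of shape $U_2/U_1/U_2$. So $U_1=U_2^{[1]}$ by \eqref{nouni}. The non-zero classes are $S$-conjugate, and $T(3)$ realises one of them. This is (ii).

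\textbf{The case $L'=B_3$.} Put $\Sigma_i=U_i\otimes U_3$ and write $\xi=\xi_1+\xi_2$. By equivariance under $A_1^2\tilde A_1$ and symmetry in the indices, the bracket consists of non-zero multiples of the contractions
\[\Sigma_i\times\Sigma_i\to S^2U_3,\qquad\Sigma_1\times\Sigma_2\to U_1\otimes U_2.\]
So $\xi$ lifts exactly when $[\xi_1,\xi_1]+[\xi_2,\xi_2]=0$ and $[\xi_1,\xi_2]=0$.

The group $\Sigma_i\times S^2U_3$ is the unipotent radical met in the previous case, inside the $C_3$ centralising the other long $A_1$. Hence, for $\xi_i\ne0$, we have $[\xi_i,\xi_i]=0$ if $U_i=U_3^{[1]}$, and $[\xi_i,\xi_i]\ne0$ if $U_3=U_i^{[1]}$. We may assume that the second alternative holds for at most one $i$, because $V=S^2U_1+S^2U_3+0$ is symmetric in $U_1,U_3$ when $U_1=U_2$. So in a lift, $\xi_i\ne0$ forces $U_i=U_3^{[1]}$.

If both $\xi_i$ were non-zero, the vanishing of their Yoneda product $[\xi_1,\xi_2]$ would give a uniserial module $U_1/U_3/U_2$, contrary to \eqref{nouni}. An element of $L$ exchanges the indices $1$ and $2$, so we may assume that $\xi_2=0$.

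If $\xi=0$, there is a non-trivial class exactly when $U_1,U_2$ are adjacent. It is unique, and it is (iii).

If $\xi\ne0$, then $U_1=U_3^{[1]}$. The group in (iv) gives a lift $\psi$, and after applying $S$ we may assume that $\xi$ is the class of $\psi$. By Lemma \ref{b3p3}(i) there are no further classes unless $U_2$ is adjacent to $U_1$. If $U_2=U_3$, contraction with the fixed vector of $\Sigma_2$ maps $\Sigma_1$ isomorphically to $U_1\otimes U_2$, and again there are no further classes. This case includes $A_1\le A_2\tilde A_2$ acting as $(2,2)$. Indeed, that group lies in the second $A_2$ of \S\ref{rank2}, so has $V=1\otimes1^{[1]}+2$. It has two summands $T(4)$ on $V_{25}$, so $\xi\ne0$.

There remains $(U_1,U_2,U_3)=(1^{[1]},1^{[2]},1)$, where $\Sigma^X=0$. The module $S^4U_1$ is a non-split extension of $K$ by $U_1\otimes U_2$. Let $\zeta(g)=g(x^2y^2)-x^2y^2$ be the corresponding cocycle, viewed in the central subgroup $Q_2$. The $Q$-classes over $\xi$ are those of the lifts $(c\zeta)\psi$, one for each $c\in K$. Define $\Omega_c$ to be the image of $(c\zeta)\psi$.

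The centraliser of $\bar H$ in $SO(V)$ has order two. So $C_L(\bar H)=S\times\langle\iota\rangle$, where $\iota$ is the central involution of the second long $A_1$. The stabiliser of $\xi$ in this group is $\langle\iota\rangle$, and $\iota$ fixes $\psi$ and negates $\zeta$. By Lemma \ref{maxpar}, $\Omega_c$ is conjugate to $\Omega_{c'}$ exactly when $c'=\pm c$. This gives (v), and also shows that
\begin{equation}\label{cent}
C_G(\Omega_c)\le Q\qquad(c\ne0).
\end{equation}
Within (iii), and within (iv), different diagonals have different modules $V$. So the list for $p=3$ has no repetitions.

\subsubsection{Products of groups $A_1$, $p=2$}\label{p2}

Using $\tau$, we may assume that $L'$ is $B_3$, $B_2$, $A_1$ or $A_1\tilde A_1$, and that $\bar H\le\tilde A_1^2$ when $L'=B_2$.

\textbf{The case $L'=B_3$.} Apply Lemma \ref{b3p2}. A diagonal of $A_1^2\tilde A_1$ gives one class if the $U_i$ are distinct, and none otherwise. The class is that of the corresponding diagonal of $\{(x,y,z,z)\}$, which acts on the eight-dimensional module $V_8$ of $B_4$ as $U_1\otimes U_2+0/U_3^{[1]}/0$.

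For a diagonal of $\tilde A_1^3$ we have $H^1(V)=K^3$. The root groups defining $Y_k$ commute, so $Y_k$ exists by Lemma \ref{borel}. Its cocycle is normalised and linear in $k$. As $V$ has no zero weight, the cocycle is a coboundary only for $k=0$. So $k$ is a coordinate on $H^1(V)$. The normaliser of $\bar H$ can only permute the three summands of $V$, and the Weyl group realises all permutations. This gives (vi).

\textbf{The case $L'=B_2$.} Only the layers of weights $\e_1,\e_2$ have $H^1\ne0$, and each has $H^1=K^2$. As above, Lemmas \ref{borel} and \ref{layers} show that every lift is conjugate to one given by the root groups
\[x_{\e_i}(t)\,x_{\e_1+\e_i}(k_it)\,x_{\e_2+\e_i}(l_it)\qquad(i=3,4).\]
The group $GL_2$ used in \S\ref{p3} acts by linear substitutions on $(k,l)$. So the class depends only on the subspace $\langle k,l\rangle\le H^1(V)$.

Conversely, the class determines this subspace. We have $G_0\le B_4$, since $\Sigma$ has no zero weight. The quotient of $[X,V_8]$ by its fixed points is $V$, with its symplectic form. The cocycles $x\mapsto xv-v$, for $v\in V_8$, span $\langle k,l\rangle$ in $H^1(V)$. A conjugating element induces an $X$-isometry of $V$, which is the identity by Schur's lemma.

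The one-dimensional subspaces give the groups $Y_k$. The whole space gives $\{(x,x,y,y)\}$, for which $V_8=U_1\otimes U_1+U_2\otimes U_2$. This is (v).

\textbf{The case $L'=A_1$.} We use Lemma \ref{long}, with $\alpha=\e_1-\e_2$ and $C=Sp_6$. The short roots in $E$ span a natural submodule $V_6$, and $E/V_6$ is the eight-dimensional orthogonal module. Its highest weight lines form a closed six-dimensional orbit, which is therefore the whole quadric. A vector supported in some $Q$ has singular image in $E/V_6$. So it lies in $V_6$, or is conjugate to $e_\gamma+w$ with $\gamma=\e_1+\e_4$ and $w\in V_6$.

The lines spanned by $e_\gamma$ and by its image have the same stabiliser. This is the stabiliser of the Lagrangian $\Lambda\le V_6$ spanned by the roots not orthogonal to $\gamma$. Its derived subgroup fixes $e_\gamma$ and is transitive on $\Lambda\setminus0$ and on $V_6\setminus\Lambda$. So we obtain exactly four non-zero orbits, all free:
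\[e_\gamma,\qquad e_{\e_1},\qquad e_\gamma+e_{\e_1},\qquad e_\gamma+e_{-\e_2}.\]
The groups (i)--(iv) have cocharacter $2\alpha^\vee$ and vectors
\[e_\gamma,\qquad e_{\e_1}+e_{-\e_2},\qquad e_\gamma+e_{\e_1-\e_4},\qquad e_\gamma+e_{\e_1-\e_4}+e_{\e_3-\e_2}+e_{-\e_3-\e_2}.\]
The element $x_{-\e_4}(1)$ carries the third to $e_\gamma+e_{\e_1}$. Applying $x_{-\e_4}(1)$, $x_{-\e_3}(1)$ and $x_{\frac12(--+-)}(1)$ in turn carries the fourth to $e_\gamma+w$, where $w\in V_6$ involves $e_{-\e_2}$ and so is not in $\Lambda$. Thus (i)--(iv) represent the four classes.

\textbf{The case $L'=A_1\tilde A_1$.} Let $L$ have roots $\pm\alpha,\pm\beta$, and let $\f_0$ be given by \eqref{gens} with $k=0$, restricted to a diagonal. Put $\alpha'=\e_1+\e_2$ and $\beta'=\e_4$. The corresponding rank one subgroups $G_{\alpha'}$ and $G_{\beta'}$ centralise $L'$ and each other.

Record an $S$-weight by its pairings with the coroots of $\alpha'$ and $\beta'$. The weights lie on twelve rays, and each $Q$ occupies six consecutive rays. Extend the list of roots $\gamma_i$ to $i\in\mathbb Z/12$ by $\gamma_{-i}=s_{\beta'}\gamma_i$ and $\gamma_{6-i}=s_{\alpha'}\gamma_i$. Ray $i$ is the one containing the weight of $\gamma_i$. With $N_i=U_i^{[1]}$ and $W=N_2^{[1]}/0$, the layers are as follows.
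\[
\begin{array}{c|cc|c|c|cc}
\text{rays}&\multicolumn{2}{c|}{0,\ 6}&\pm1,\ \pm5&\pm2,\ \pm4&\multicolumn{2}{c}{\pm3}\\\hline
\text{weight}&(\pm1,0)&(\pm2,0)&(\pm1,\pm1)&(\pm1,\pm2)&(0,\pm1)&(0,\pm2)\\
\text{layer}&N_1\otimes W&0&N_2&N_1&N_1\otimes N_2&W
\end{array}
\]

Let $k$ be supported on five consecutive rays. Then $\alpha$, $\beta$ and the $\gamma_i$ in its support have pairwise non-negative inner products. Extend \eqref{gens} by putting even $i$ in $u_1$ and odd $i$ in $u_2$, with exponent $2$ for $i=\pm3$ and exponent $1$ otherwise. All the factors commute, so Lemma \ref{borel} gives a lift $\f_k$.

Varying $k_i$ gives every cohomology class in the layer containing $\gamma_i$. For $N_1$, $N_2$ and $W$, this holds because $H^1=K$ and every $T_X$-fixed vector is $X$-fixed. For $N_1\otimes W$ it follows from the exact sequence
\[\mathrm{Hom}_X(N_1,N_2^{[1]})\to H^1(N_1)\to H^1(N_1\otimes W)\to0.\]
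If $U_1=U_2^{[1]}$, the first map is non-zero because $W$ does not split, and so $H^1(N_1\otimes W)=0$. The other layers always have $H^1=0$.

Choose $\tau$ to correspond to the similarity
\[(\e_1,\e_2,\e_3,\e_4)\mapsto(\e_3+\e_4,\ \e_4-\e_3,\ \e_1-\e_2,\ \e_1+\e_2).\]
It exchanges $\alpha$ with $\beta$, $\alpha'$ with $\beta'$, and $\gamma_i$ with $\gamma_{3-i}$, squaring the coefficients of short roots. It replaces $(U_1,U_2)$ by $(U_2^{[1]},U_1)$. So it exchanges types II and III, and exchanges the conditions $U_1=U_2$ and $U_1=U_2^{[1]}$.

\begin{lemma}\label{five}
Every lift is conjugate to some $\f_k$.
\end{lemma}
\begin{proof}
Let $Q$ occupy rays $j,\dots,j+5$. The subgroup belonging to either extreme ray is a quotient of $Q$. If the lift becomes trivial in one of these quotients, then it is conjugate into five rays, and Lemma \ref{layers}(i) applies. So assume that it is non-trivial in both. Using $s_{\alpha'}$, $s_{\beta'}$ and $\tau$, we may take $j=0$ or $j=-1$. Put $(\gamma,\gamma')=(\gamma_0,\gamma_5)$ or $(\gamma_4,\gamma_{-1})$ accordingly. In both cases $\gamma+\gamma'=\delta=\frac12({+}{-}{+}{+})$.

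Normalise the lift so that its cocycles in the layers of $\gamma$ and $\gamma'$ are those above, with coefficients $\kappa,\kappa'\ne0$. If $X=SL_2^2$, restrict it to the untwisted diagonal. Let $m,n$ be the highest weights of $U_1,U_2$. Modulo all layers except those of $\gamma,\gamma',\delta$, the root group is
\[u(t)=x_\alpha(t^{2m})\,x_\beta(t^{2n})\,x_\gamma(\kappa t^m)\,x_{\gamma'}(\kappa't^n)\,x_{\delta'}(ct^{|m-n|})\,x_\delta(c't^{m+n}).\]
Here $\delta'=\delta-\alpha$ if $n>m$, and $\delta'=\delta-\beta$ if $m>n$; this factor is absent if $m=n$. The only non-commuting pairs of factors are those whose roots sum to $\delta$.

If $m=n$, then $u(1)^2=x_\delta(\kappa\kappa')\ne1$, which is impossible. If $n>m$, the relation $[u(s),u(t)]=1$ reads
\[\kappa\kappa'(s^mt^n+s^nt^m)=c\,(s^{2m}t^{n-m}+s^{n-m}t^{2m}).\]
This forces $n=2m$ and $c=\kappa\kappa'$. In the same way, $m>n$ forces $m=2n$.

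For $j=-1$, the map $\tau$ preserves $Q$ and changes the ratios $m/n=2,\frac12$ into $1,4$, which we have excluded. For $j=0$, the case $m=2n$ is impossible because ray $0$ then has no cohomology. Finally, let $j=0$ and $n=2m$. Retain also the layers of weights $(2,0)$ and $(1,1)$. The only new root that can occur is $\gamma_1$, and the only new non-commuting pair is $(\gamma_0,\delta')$, with sum $\gamma_1$. So $u(1)^2$ has coefficient $\kappa c\ne0$ on $\gamma_1$, a contradiction.
\end{proof}

\begin{lemma}\label{forms}
Every non-trivial lift is conjugate to one of those in item {\rm(viii)}.
\end{lemma}
\begin{proof}
By reflecting, we may centre the five rays at $0$, $1$, $2$ or $3$. If they are $1,\dots,5$, then $G_{\alpha'}$ permutes the corresponding $\f_k$ and acts naturally on $(k_1,k_5)$. So we may take $k_5=0$. By this and its image under $\tau$, the rays may be taken to be $0,\dots,4$ or $-1,\dots,3$. Applying Lemma \ref{layers}(i) within these rays, we may take $k_0=0$ if $U_1=U_2^{[1]}$. By $\tau$, we may take $k_3=0$ if $U_1=U_2$.

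Suppose that $k_4\ne0$. Conjugation by $x_{\alpha'}(c)$ adds $ck_4$ to $k_2$ and changes nothing else, so we may take $k_2=0$. Now $k$ has type II, unless $k_0=k_1=0$, in which case $s_{\alpha'}$ turns it into type I. The case $k_{-1}\ne0$ is symmetric under $\tau$.
\end{proof}

To separate these lifts, grade the roots by $\alpha^\vee+\beta^\vee$. Degree zero gives the group $G_{\alpha'}\tilde A_2T$. Write $\tilde A_2=SL(V_3)$, with basis $f_+,f_0,f_-$ such that $G_{\beta'}$ is the special linear group of $\Pi=\langle f_+,f_-\rangle$.

The roots of degree one form two sets of six, according to the sign of $(\gamma,\alpha')$, and there are six roots of degree two. Each set gives an abelian group. By the commutator formula this group is an $\tilde A_2$-module generated by a long root group, so it is a six-dimensional Weyl module. The first two are the symmetric tensors in $V_3\otimes V_3$, and the third is the space of symmetric bilinear forms on $V_3$.

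Write $f^2=f\otimes f$ and $ff'=f\otimes f'+f'\otimes f$. Comparing weights, the element $u=u_1(1)u_2(1)$ is the product of the three components
\[E_1=k_2f_+^2+k_1f_+f_0+k_0f_+f_-+k_{-1}f_0f_-,\qquad E_2=k_4f_+^2,\qquad
F=\begin{pmatrix}0&0&1\\0&1&0\\1&0&k_3\end{pmatrix}.\]
The group $\tilde A_2T$ acts on each component by change of basis and scalars. The group $G_{\alpha'}$ centralises $F$ and, modulo higher degrees, acts on $(E_1,E_2)$ by linear substitutions. Its subgroup $x_{\alpha'}(K)$ centralises $E_1$.

\begin{lemma}\label{unique}
Two lifts $\f_k,\f_{k'}$ as in item {\rm(viii)} are conjugate if and only if $k'$ is a rescaling of $k$. None of them is trivial.
\end{lemma}
\begin{proof}
Allow $k=0$ as a vector of type I. By $\tau$ we may assume that $U_1\ne U_2^{[1]}$. Then $G_0=G_{\alpha'}JT$, where $J=\tilde A_2$ if $U_1=U_2$ and $J=G_{\beta'}$ otherwise. Let $g\in G_0$ conjugate $u$ to $u'$. We move $g$ into $T$, altering it only by elements that centralise $u$.

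The tensors $E_1,E_2$ are independent exactly in type II. In that case $KE_1$ is the only alternating line in their span, and $KE_2$ is the only line of rank one. So the $G_{\alpha'}$-component of $g$ is diagonal. In the other types $E_2=0$. That component then lies in $Tx_{\alpha'}(K)$, or else $E_1=0$ and it centralises $u$. So we may take $g\in JT$.

If $J=\tilde A_2$, then $k_3=k_3'=0$. So $g$ preserves the plane $\Pi$ of $F$-isotropic vectors and its orthogonal complement $Kf_0$. Thus $g\in G_{\beta'}T$ in every case.

The following lines in $\Pi$ are attached to $u$ equivariantly under $G_{\beta'}T$, whenever they are defined:
\begin{itemize}
\item the span of $k_1f_++k_{-1}f_-$, which is the $f_0$-row of $E_1$;
\item the spans of $\sqrt{k_2}f_+$ and $\sqrt{k_4}f_+$, which represent the linear forms $\theta\mapsto\sqrt{E_j(\theta,\theta)}$ on $V_3^*$;
\item for $k_3\ne0$, the unique $F$-isotropic line $Kf_+$ in $\Pi$.
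\end{itemize}
In type III the first construction gives $Kf_-$ and another gives $Kf_+$. Then $k'$ also has type III, and $g\in T$. In the other types only $Kf_+$ can appear. If it does, then $g\in Tx_{\beta'}(K)$, and $x_{\beta'}(K)$ centralises $u$. If no line appears, then only $k_0$ can be non-zero, and $G_{\beta'}$ centralises $u$.

So we may take $g\in T$. The coefficients of $\alpha$ and $\beta$ show that $g\in Z(L)=S$, and $S$ acts on $k$ by rescaling.
\end{proof}

This completes the proof of Theorems 1 and 2.

\subsection{Proof of Corollary 3}

Every group in our lists other than $\Omega_c$, $B_2^*$ and those in (viii) was exhibited inside $B_4$, $C_4$, $A_1C_3$ or $A_2\tilde A_2$.

\textbf{The groups $\Omega_c$.} By \eqref{cent}, it suffices to show that for $p=3$ every $A_1$ in a reductive maximal connected subgroup $M$ is centralised by a non-unipotent element. The groups $B_4$ and $A_1C_3$ have central involutions. If $M=A_2\tilde A_2$, a representative $w_0$ of the longest element of the Weyl group induces a graph automorphism on each factor. Every three-dimensional $SL_2$-module is self-dual, so the $A_1$ is centralised by an element of $w_0M$. This element has order two modulo $M$, so it is not unipotent. If $M=A_1G_2$, then by Theorem G1 the projection to $G_2$ lies in $A_1\tilde A_1$, $A_2$ or $\tilde A_2$. The same arguments now apply inside $G_2$.

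\textbf{The group $B_2^*$.} It does not lie in $A_2\tilde A_2$, and its class is $\tau$-stable. So we need only exclude an overgroup $M$ of type $B_4$, and by Lemma \ref{span}(ii) we may assume that $T\le M$. Use the notation of \S\ref{rank2}. Since $v'\ne0$, the root $\e_4$ is not a root of $M$. After a reflection, $v'\in\langle e_{++},e_{--}\rangle$. The long root subgroups of $C$ lie in $M$. We use them to arrange first that $v'\in Ke_{++}$, whence $v\in\langle e_{\e_1},e_{\e_2}\rangle$ by incidence, and then that $v\in Ke_{\e_1}$. Now only $\e_1+\e_4$, $\e_3-\e_4$ and $\frac12({+}{+}{+}{-})$ can occur. Their span does not contain $\e_4$, contrary to Lemma \ref{span}(i).

\textbf{Item (viii): overgroups $B_4$ and $C_4$.} Let $J=\tilde A_2$ if $U_1=U_2$, and $J=G_{\beta'}$ otherwise. For every diagonal, including $U_1=U_2^{[1]}$, the group $G_0$ is the product of $J$, $T$ and a normal subgroup generated by long root groups. The last two lie in all three subgroups $B_4\ge T$. Also $\f_k(B_X)$ is generated by $\f_0(T_X)$ and $u$. By Lemmas \ref{span}(ii) and \ref{borel}, the image of $\f_k$ lies in some $B_4$ exactly when a $J$-conjugate of $u$ lies in one of those three.

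The off-diagonal entries of $E_1,E_2,F$ correspond to short roots, and the three positions correspond to the three groups $B_4$. So the condition is that $J$ can make $E_1,E_2,F$ simultaneously block diagonal, with blocks of sizes $1$ and $2$. Equivalently, the operators $E_1F$ and $E_2F$ on $V_3$ have a common eigenvector $w$ with $F(w,w)\ne0$, where $w$ must lie in $Kf_0$ or in $\Pi$ if $J=G_{\beta'}$. For $w=(x,y,z)$, put $x'=x+k_3z$. Then
\[
\begin{gathered}
F(w,w)=y^2+k_3z^2,\qquad E_2Fw=(k_4z,\,0,\,0),\\
E_1Fw=(k_2z+k_1y+k_0x',\ \ k_1z+k_{-1}x',\ \ k_0z+k_{-1}y).
\end{gathered}
\]
The vector $f_0$ works exactly when $k_{-1}=k_1=0$. Assume now that one of $k_{\pm1}$ is non-zero.

For a solution with $y=0$ we need $k_3\ne0$, and we may take $z=1$. The middle coordinate forces type III and $x=k_3$. The eigenvector condition then becomes $k_2=k_0k_3$. In type III this equation already implies $k_3\ne0$.

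It remains to consider $U_1=U_2$, where $k_3=0$ and we need only $y\ne0$. In type III we have $E_2=0$ and $k_2\ne0$. Every eigenvector of $E_1F$ then works, since $y=0$ would force $x=z=0$. In types I and II, the vector $(k_1/k_0,1,0)$ works if $k_0\ne0$. If $k_0=0$ and $y=1$, the last two coordinates force $z=0$ and eigenvalue $0$, and the first then gives $k_1=0$, a contradiction. This proves the criterion for $B_4$, and $\tau$ gives the criterion for $C_4$.

\textbf{Item (viii): overgroups $A_2\tilde A_2$.} Take the factors with simple roots $\{\gamma_2,\gamma_8\}$ and $\{\gamma_{-1},\gamma_5\}$, whose highest roots are $\alpha$ and $\beta$. A non-trivial three-dimensional $X$-module is a twist of $1+0$, $W(2)$ or $W(2)^*$. So a group in (viii) that lies in $A_2\tilde A_2$ is conjugate to the image of some $\f_k$ whose support has at most one index from each of $\{2,8\}$ and $\{-1,5\}$. If the support has one element, the group lies in $B_4$ or $C_4$. If it has two, reflections move it to $\{1,4\}$ or $\{-1,2\}$. Both occur, and they are types II and III with $k_0=k_3=0$. Lemma \ref{unique} completes the proof.\qed

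\end{document}
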